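\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\texorpdfstring{$N_\infty$}{N-infinity}-operads and associahedra for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

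\begin{abstract}
We attach to every finite group $G$ a convex polyhedron $\A(G)$, which is Loday's associahedron when $G=C_{p^n}$. Its vertices are $N_\infty$-operads, its monotone edge paths detect the maps between them, and the lattice of all $N_\infty$-operads can be recovered from the construction by a completion. We classify the finite groups for which the graph of $\A(G)$ is the entire Hasse diagram of this lattice. They include $C_{p^nq}$, the dihedral groups of order $2p^n$ and all $p$-groups with a cyclic maximal subgroup. For the nilpotent groups outside the classification, we show that the Hasse diagram is not the oriented graph of any simple polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A homotopy commutative multiplication on a $G$-spectrum may come with norm maps between some pairs of subgroups and not between others. The possibilities are recorded by the $N_\infty$-operads of Blumberg and Hill~\cite{BH}, whose homotopy classes form a finite lattice $N_\infty(G)$. The main theorem of Balchin, Barnes and Roitzheim~\cite{BBR} identifies $N_\infty(C_{p^n})$ with the Tamari lattice. Its Hasse diagram is therefore the oriented graph of a convex polytope, the associahedron.

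Much has since been learnt about other groups. There are recursions for the number of $N_\infty$-operads for $C_{p^nq}$ and for dihedral groups of order $2p^n$~\cite{BMOcount}, and the operads for $C_p\times C_p$ have been determined~\cite{Bao}. Luo and Rognerud~\cite{LR} proved that $N_\infty(G)$ is always semidistributive, trim and congruence uniform, just as the Tamari lattice is. These results extend the enumerative and order-theoretic content of~\cite{BBR}. The present paper extends the geometry.

In Section~\ref{sec:polyhedron} we define, for every finite group $G$, the polyhedron
\[
\A(G)=\sum_{K\le H\le G}\conv\{e_J \mid K\le J\le H\}+\cone\{e_X+e_Y-e_{X\cap Y}-e_{X\vee Y}\mid X,Y\le G\}.
\]
Here the basis vector $e_J$ depends only on the conjugacy class of $J$, and $X\vee Y$ is the subgroup generated by $X$ and $Y$. For $C_{p^n}$ the cone vanishes and $\A(G)$ is the associahedron. We prove that for every $G$ the vertices of $\A(G)$, ordered by monotone edge paths, form a subposet of $N_\infty(G)$ (Theorem~\ref{thm:vertices}). This subposet contains all Steiner and linear isometries operads. For lossless groups, which include all abelian groups, its Dedekind--MacNeille completion is $N_\infty(G)$ (Theorem~\ref{thm:completion}), and a variant of this statement holds for all finite groups.

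One would like every operad to be a vertex. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:exact}, lists all the finite groups for which this happens. There are four families, the first of which consists of the extensions of a cyclic $p$-group by a group of prime order. For these groups the graph of $\A(G)$ is the Hasse diagram of $N_\infty(G)$, and we describe all the bounded faces. The theorem of~\cite{BBR} is the case in which $\A(G)$ is bounded.

In Section~\ref{sec:other} we ask whether a different polyhedron could do better. For nilpotent groups it cannot, within a class of polyhedra that contains all the simple ones (Theorem~\ref{thm:nilpotent}). In this sense a cyclic group has an associahedron exactly when its order is $p^n$ or $p^nq$. Moreover, among all finite groups, only the groups $C_{p^n}$ admit a simple polytope. We do not decide whether other unbounded polyhedra work for further non-nilpotent groups.

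The closest geometric precedent is the work of Abram, Bastidas, G\'elinas, Pilaud and Sack~\cite{ABGPS}. They show that the ornamentation lattice of a directed tree is the completion of the vertex poset of a Minkowski sum of simplices, and that no completion is needed for what they call unstarred trees. Ornamentation lattices of rooted trees are related to transfer systems in~\cite{BCLT}. Realising a Tamari-like lattice by a complex of bounded cells goes back at least to~\cite{CPS}. The new ingredient here is the cone in $\A(G)$, which makes the restriction rule for norm maps a consequence of submodularity.

\section{A short tour of the lattice of \texorpdfstring{$N_\infty$}{N-infinity}-operads}\label{sec:tour}

All groups are finite. We write $\Sub(G)$ for the lattice of subgroups, and $[x,y]$ for an interval in a poset. An \emph{arrow} is a pair $(K,H)$ of subgroups with $K\le H$, to be thought of as a norm map from the \emph{source} $K$ to the \emph{target} $H$. It is \emph{trivial} if $K=H$.

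\begin{defn}
A \emph{transfer system} is a set $R$ of arrows which contains the trivial ones and is closed under conjugation, composition and restriction. The last condition means that $(K,H)\in R$ and $M\le H$ imply $(K\cap M,M)\in R$.
\end{defn}

The homotopy category of $N_\infty$-operads is equivalent to the lattice of transfer systems under inclusion~\cite{BH,BP,GW,Rubin1,Rubin2,BBR}. We identify $N_\infty(G)$ with this lattice, and write $\gen S$ for the transfer system generated by $S$. The rest of this section collects facts which are essentially due to Franchere, Ormsby, Osorno, Qin and Waugh~\cite{FOOQW} and to Luo and Rognerud~\cite{LR}. We include short proofs of the equivariant forms that we need.

An arrow $(A,B)$ \emph{lifts against} $(K,H)$ if $A\le K$ and $B\le H$ together imply $B\le K$. For a conjugation-closed set $S$ of arrows, let $S^\perp$ be the set of arrows against which every member of $S$ lifts. This is a transfer system. For a transfer system $R$, let $\LL(R)$ be the set of arrows which lift against every member of $R$; it suffices to test this on a conjugation-closed set of generators. The set $\LL(R)$ is closed under conjugation and composition, and it shares only trivial arrows with $R$. If $K\le J\le H$, then $(K,H)\in R$ implies $(K,J)\in R$, while $(K,H)\in\LL(R)$ implies $(J,H)\in\LL(R)$.

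\begin{lemma}\label{lem:factor}
For every arrow $(K,H)$ there is a least subgroup $m=m_R(K,H)$ in $[K,H]$ with $(m,H)\in R$, and $(K,m)\in\LL(R)$. Consequently $R=\LL(R)^\perp$, and $(K,H)\in\LL(R)$ if and only if $m=H$.
\end{lemma}

\begin{proof}
The subgroups $J$ with $(J,H)\in R$ are closed under intersection, by restriction and composition, so $m$ exists. If $(X,Y)\in R$, $K\le X$ and $m\le Y$, then $(X\cap m,m)\in R$, and so $m\le X$ by minimality. The last two claims follow by lifting $(K,m)$ against $(K,H)$, and $(K,H)$ against $(m,H)$.
\end{proof}

We call $(K,m)$ and $(m,H)$ the first and second \emph{$R$-factors} of $(K,H)$. By the lemma, $R\subseteq R'$ is equivalent to $\LL(R')\subseteq\LL(R)$.

A \emph{label} is a conjugacy class of non-trivial arrows. We write $\alpha\perp\beta$ if $\beta\subseteq\alpha^\perp$. This never holds for $\alpha=\beta$. If it fails, then there are $(A,B)\in\alpha$ and $(K,H)\in\beta$ with $A\le K$ and $B\le H$. Hence for distinct labels it cannot fail in both directions. Following~\cite{LR}, a set of labels is \emph{elevating} if $\alpha\perp\beta$ for any two distinct members.

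\begin{lemma}\label{lem:covers}
\leavevmode
\begin{enumerate}
\item If $R$ covers $T$, then $R\cap\LL(T)$ contains exactly one label $\alpha$, the \emph{label of the cover}. We have $T=R\cap\alpha^\perp$ and $R=T\vee\gen\alpha$.
\item If $R_1,R_2$ are distinct lower covers of one element, then the label of the second cover lies in $R_1$. If they are distinct upper covers of one element, then it lies in $\LL(R_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first $T$-factor of an arrow of $R\setminus T$ is non-trivial and lies in $R\cap\LL(T)$. For any label $\alpha$ in this set we have $T\subseteq R\cap\alpha^\perp\subsetneq R$ and $T\subsetneq T\vee\gen\alpha\subseteq R$, which gives the two formulas. If $\beta$ is also such a label, then neither $\alpha\perp\beta$ nor $\beta\perp\alpha$ holds, so $\alpha=\beta$.

For lower covers, the first $R_2$-factor of an arrow of $R_1\setminus R_2$ lies in $R_1$, and it represents the label of the second cover. For upper covers, use the second $R_2$-factor of an arrow of $\LL(R_1)\setminus\LL(R_2)$ in the same way.
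\end{proof}

\begin{defn}
A \emph{facial interval of rank $k$} in $N_\infty(G)$ is an interval $[R\cap R_1\cap\dots\cap R_k,R]$, where $R_1,\dots,R_k$ are distinct lower covers of $R$.
\end{defn}

In the Tamari lattice these are the vertex sets of the faces of the associahedron. A facial interval contains no lower cover of $R$ other than the $R_i$, since the label of such a cover would lie in every $R_i$.

\begin{lemma}\label{lem:facial}
Let $T$ be a transfer system.
\begin{enumerate}
\item Let $S$ be an elevating set of labels in $\LL(T)$ and let $R=T\vee\gen S$. For each $\alpha\in S$, the system $R\cap\alpha^\perp$ is a lower cover of $R$ with label $\alpha$, and it contains $T$.
\item If $T_1,\dots,T_k$ are distinct upper covers of $T$, then $[T,T\vee T_1\vee\dots\vee T_k]$ is a facial interval of rank $k$, and it contains no other upper cover of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
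The system $R\cap\alpha^\perp$ contains $T$ and $S\setminus\{\alpha\}$, but not $\alpha$. Choose a lower cover $R'$ of $R$ containing it. Then $\alpha$ is not in $R'$, so the first $R'$-factor $(K,J)$ of an arrow $(K,H)\in\alpha$ represents the label $\beta$ of this cover. As $\beta$ is not in $R'$, the relation $\alpha\perp\beta$ fails. Hence $|J|\ge|H|$ and $\beta=\alpha$, which proves (1).

For (2), the labels of the $T_i$ are elevating by Lemma~\ref{lem:covers}. By (1), the join $R$ is the top of a facial interval of rank $k$ whose bottom $T'$ contains $T$ and none of the $T_i$. The label of any other upper cover of $T$ lies in $\LL(T)$ and in every $\LL(T_i)$, hence in $\LL(R)$, so that cover is not below $R$. Thus no upper cover of $T$ is below $T'$, and $T'=T$.
\end{proof}

Taking $T$ trivial in (1), every elevating set $S$ gives a facial interval
\[
I(S)=[\gen S\cap S^\perp,\gen S]
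\]
of rank $|S|$.

\section{A polyhedron for every finite group}\label{sec:polyhedron}

We work in the real vector space with one basis vector for each conjugacy class of subgroups, and write $e_H$ for the vector of the class of $H$. Linear functionals on this space are the conjugation-invariant functions on $\Sub(G)$, which we call \emph{class functions}.

\begin{defn}
The polyhedron $\A(G)$ is the Minkowski sum
\[
\A(G)=\sum_{(K,H)}\conv\{e_J\mid J\in[K,H]\}+\cone\{e_X+e_Y-e_{X\cap Y}-e_{X\vee Y}\mid X,Y\le G\},
\]
where the first sum runs over all arrows. To a transfer system $R$ we assign the point
\[
v(R)=\sum_{(K,H)}e_{m_R(K,H)}\in\A(G).
\]
\end{defn}

Before proving anything, let us look at two examples.

\begin{example}
The cone is zero exactly when $\Sub(G)$ is a chain, that is, when $G=C_{p^n}$. Then $\A(G)$ is the sum of the simplices on the intervals of $\{0,\dots,n\}$. This is Loday's associahedron~\cite{Loday}, in the form given by Postnikov~\cite{Postnikov}.
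\end{example}

\begin{example}
Let $G=C_{pq}$, with coordinates in the order $1,C_p,C_q,C_{pq}$. The cone is the ray through $(-1,1,1,-1)$, and the ten operads give the points
\begin{gather*}
(1,2,2,4),\quad(2,1,2,4),\quad(2,2,1,4),\quad(3,1,1,4),\quad(2,1,4,2),\\
(2,4,1,2),\quad(4,1,1,3),\quad(4,1,2,2),\quad(4,2,1,2),\quad(4,2,2,1).
\end{gather*}
They span two quadrilaterals, on which the first or the last coordinate is $4$, and two pentagons, on which the second or the third coordinate is $1$. The mixed operad singled out in~\cite{BBR} is the point $(4,1,1,3)$.
\end{example}

\subsection{Submodular functions}

A class function $f$ is \emph{submodular} if
\[
f(X)+f(Y)\ge f(X\cap Y)+f(X\vee Y)
\]
for all $X,Y$, and \emph{strictly submodular} if the inequality is strict whenever neither of $X,Y$ contains the other. For a fixed $U$, the negatives of the indicator functions of $[1,U]$ and of $[U,G]$ satisfy the inequality. The functions
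\[
\varphi(H)=-|H|\qquad\text{and}\qquad\omega(H)=-1/|H|
\]
are strictly submodular, because a proper subgroup has index at least $2$. In particular $\A(G)$ contains no line. Its non-empty bounded faces are the sets of minima of strictly submodular functions $f$, namely
\[
F_f=\sum_{(K,H)}\conv\{e_J\mid J\text{ minimises }f\text{ on }[K,H]\}.
\]

The minimisers of a submodular function on an interval are closed under $\cap$ and $\vee$, so there is a least one and a greatest one. This and the monotonicity used below are classical; see Topkis~\cite{Topkis}.

\begin{defn}
For a submodular function $f$, let $R_f^+$ be the set of arrows $(K,H)$ such that $K$ minimises $f$ on $[K,H]$. Let $R_f^-$ be the set of those for which $K$ is the only minimiser. We say that $f$ \emph{induces} $R$ if $f$ is strictly submodular and $R_f^-=R=R_f^+$. A transfer system is \emph{coherent} if some function induces it.
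\end{defn}

\begin{lemma}\label{lem:submodular}
Let $f$ be submodular and let $R$ be a transfer system.
\begin{enumerate}
\item $R_f^+$ and $R_f^-$ are transfer systems. The subgroups $m_{R_f^+}(K,H)$ and $m_{R_f^-}(K,H)$ are the least and the greatest minimiser of $f$ on $[K,H]$ respectively.
\item $R_f^-\subseteq R\subseteq R_f^+$ if and only if $m_R(K,H)$ minimises $f$ on $[K,H]$ for every arrow $(K,H)$.
\item $R\subseteq R_f^-$ if and only if $f(K)<f(H)$ for all non-trivial $(K,H)\in R$. Likewise, $R_f^+\subseteq R$ if and only if $f(K)>f(H)$ for all non-trivial $(K,H)\in\LL(R)$.
\item $R_f^+$ and $R_f^-$ are coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(K,H)\in R_f^+$ and $M\le H$, then
\[
f(K\cap M)\le f(M)+f(K)-f(K\vee M)\le f(M).
\]
So $(K,H)\in R_f^+$ if and only if $f(K\cap M)\le f(M)$ for all $M\le H$. Similarly, $(K,H)\in R_f^-$ if and only if this inequality is strict whenever $M\not\le K$. In this form both conditions are closed under restriction and composition.

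Let $J$ minimise $f$ on $[K,H]$ and let $X\in[K,H]$. If $(X,H)\in R_f^+$, then $X\cap J$ is a minimiser, so $X$ contains the least one. If $(X,H)\in R_f^-$, then $J\le X$, as otherwise $f(X\cap J)<f(J)$. Conversely, the arrows to $H$ from the least and the greatest minimiser lie in $R_f^+$ and $R_f^-$ respectively. This proves (1). It follows that $(K,H)\in\LL(R_f^-)$ exactly when $H$ is a minimiser on $[K,H]$, and that $(K,H)\in\LL(R_f^+)$ exactly when $H$ is the only one.

Suppose that $R_f^-\subseteq R\subseteq R_f^+$ and let $m=m_R(K,H)$. Then $(m,H)\in R_f^+$ and $(K,m)\in\LL(R_f^-)$, so $f(X)\ge f(X\cap m)\ge f(m)$ for $X\in[K,H]$. The converse in (2) holds because $(K,H)\in R$ is equivalent to $m=K$.

Part (3) follows from the descriptions of $R_f^-$ and $\LL(R_f^+)$, since $R$ is closed under lowering targets and $\LL(R)$ under raising sources. Finally, for small $\varepsilon>0$ the functions $f+\varepsilon\omega$ and $f+\varepsilon\varphi$ are strictly submodular. On each interval they have a unique minimiser, which is respectively the least and the greatest minimiser of $f$. So they induce $R_f^+$ and $R_f^-$.
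\end{proof}

\subsection{The relation to \texorpdfstring{$N_\infty$}{N-infinity}-operads}

We orient the bounded edges of $\A(G)$ so that $\varphi$ increases along them.

\begin{thm}\label{thm:vertices}
Let $G$ be any finite group. The map $v$ is a bijection from the coherent $N_\infty$-operads to the vertices of $\A(G)$. The vertices of $F_f$ correspond to the coherent members of $[R_f^-,R_f^+]$. For coherent $R$ and $R'$, we have $R\subseteq R'$ if and only if there is a directed edge path from $v(R)$ to $v(R')$.
\end{thm}

\begin{proof}
If $f$ induces $R$, then $F_f=\{v(R)\}$. Conversely, if $F_f$ is a point, then the least and greatest minimisers on each interval are conjugate, hence equal, and so $f$ induces a transfer system. By Lemma~\ref{lem:submodular}(2), $v(R)$ lies in $F_f$ if and only if $R\in[R_f^-,R_f^+]$. This proves the first two claims.

The ends of a bounded edge $F_f$ are therefore $v(R_f^-)$ and $v(R_f^+)$. If $R\subsetneq R'$, then $m_{R'}\le m_R$ on all arrows, with strict inequality on at least one, so $\varphi(v(R))<\varphi(v(R'))$. Thus every edge is directed from a smaller transfer system to a larger one.

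Now let $f$ and $f'$ induce $R\subsetneq R'$, and put $f_t=(1-t)f+tf'$. By Lemma~\ref{lem:submodular}(3), the vertices of $F_{f_t}$ lie in $[R,R']$ for all $t\in[0,1]$, and there is a least $t$ such that $f_t$ does not induce $R$. For this $t$, the face $F_{f_t}$ contains $v(R)$ by continuity, and it is not a point. So there is an edge from $v(R)$ to some $v(R'')$ with $R\subsetneq R''\subseteq R'$. Repeating this gives the path.
\end{proof}

\subsection{Recovering the whole lattice}

We next exhibit a large supply of vertices.

\begin{prop}\label{prop:supply}
A transfer system $R$ is coherent in each of the following cases.
\begin{enumerate}
\item $R$ is generated by arrows with a common target $B$, and subgroups of $B$ which are conjugate in $G$ are conjugate under $N_G(B)$.
\item $R=S^\perp$, where $S$ consists of the conjugates of some arrows with a common source $A$, and overgroups of $A$ which are conjugate in $G$ are conjugate under $N_G(A)$.
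\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $\mathcal F$ be the set of subgroups contained in a conjugate of $B$. For $X\le B$ put
\[
g(X)=-\#\{U\ge X\mid (U,B)\in R\}.
\]
By hypothesis $g$ extends to a class function vanishing outside $\mathcal F$. Let $f(X)=g(X)-t\cdot\#\{J\le X\mid J\notin\mathcal F\}$, with $t$ large. If $X\vee Y\in\mathcal F$, the submodular inequality follows by conjugating into $B$. Otherwise, for $X$ and $Y$ not nested, the term $J=X\vee Y$ provides a margin of $t$. So $f$ is submodular.

If $H\notin\mathcal F$, then $f(H)<f(K)$ for all $K<H$. Hence every non-trivial arrow of $R_f^-$ is conjugate to some $(K,H)$ with $H\le B$. For $m=m_R(K,B)$ we have $f(H\cap m)=f(K)$, so $K=H\cap m$ and $(K,H)\in R$. Conversely, every $(U,B)\in R$ lies in $R_f^-$. Thus $R=R_f^-$, which is coherent.

For (2), let $\mathcal U$ be the set of subgroups containing a conjugate of $A$. Put $g(X)=-\#\{U\le X\mid (A,U)\in\LL(R)\}$ for $X\ge A$, and extend $g$ to a class function vanishing outside $\mathcal U$. As before, $f(X)=g(X)-t\cdot\#\{J\ge X\mid J\notin\mathcal U\}$ is submodular for large $t$. Every arrow with source outside $\mathcal U$ lies in $R_f^+$. If $(K,H)\in R$ and $A\le K$, then $f$ is constant on $[K,H]$ by lifting. So $R\subseteq R_f^+$. If $(A,U)\in S$, then $U$ is the only minimiser on $[A,U]$. So $S\subseteq\LL(R_f^+)$, which gives $R_f^+\subseteq R$.
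\end{proof}

\begin{cor}
For every finite group $G$, all Steiner operads and all linear isometries operads are vertices of $\A(G)$.
\end{cor}

\begin{proof}
By~\cite{BH,Rubin2}, the transfer system of a Steiner operad is generated by arrows with target $G$, so (1) applies. By the same sources, the transfer system $R$ of a linear isometries operad is saturated: $(K,H)\in R$ and $K\le J\le H$ imply $(J,H)\in R$. Let $S$ consist of the arrows of $\LL(R)$ with trivial source. If $(K,H)\in S^\perp$, then $m_R(1,H)\le K$, so $(K,H)\in R$. Thus $R=S^\perp$ and (2) applies.
\end{proof}

Following Balchin, MacBrough and Ormsby~\cite{BMOlift}, we call $G$ \emph{lossless} if a label is determined by the conjugacy classes of its source and target. Abelian groups are lossless. Recall that a finite lattice is the Dedekind--MacNeille completion of a subposet precisely when each of its elements is both a join and a meet of elements of that subposet.

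\begin{thm}\label{thm:completion}
The lattice $N_\infty(G)$ is the Dedekind--MacNeille completion of the subposet of vertices of $\A(G)$ if and only if $G$ is lossless.
\end{thm}

\begin{proof}
If $G$ is lossless, Proposition~\ref{prop:supply} shows that $\gen\alpha$ and $\alpha^\perp$ are coherent for every label $\alpha$. Any $R$ is the join of the $\gen\alpha$ with $\alpha$ in $R$, and the meet of the $\alpha^\perp$ with $\alpha$ in $\LL(R)$.

Otherwise, let $\alpha\ne\beta$ have conjugate sources and conjugate targets. Then $\beta\perp\alpha$, so $\beta$ lies in $\LL(\gen\alpha)$. No class function increases along $\alpha$ and decreases along $\beta$, so $\gen\alpha$ is not coherent. By Lemma~\ref{lem:facial} it has a lower cover with label $\alpha$, and by Lemma~\ref{lem:covers}(2) it has no other. So it is not a join of smaller elements either.
\end{proof}

To cover the remaining groups, let $\widetilde\A(G)$ be defined by the same formula as $\A(G)$, but with a separate basis vector for each subgroup. The group $G$ acts on it by conjugation.

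\begin{cor}
For every finite group $G$, the lattice $N_\infty(G)$ is the set of $G$-fixed points in the Dedekind--MacNeille completion of the vertex poset of $\widetilde\A(G)$.
\end{cor}

\begin{proof}
The proofs of Theorems~\ref{thm:vertices} and~\ref{thm:completion} apply unchanged when conjugation is replaced by the trivial action on $\Sub(G)$, and the conjugacy hypotheses are then automatic. So the completion is the lattice of transfer systems without the conjugation axiom. Its fixed points are the transfer systems.
\end{proof}

\section{The case where every operad is a vertex}\label{sec:exact}

Let $\Gamma(G)$ be the multigraph whose vertices are the conjugacy classes of subgroups and whose edges are the labels. We call it \emph{chordal} if it has no double edge and no induced cycle of length at least $4$. From now on, two subgroups are called \emph{incomparable} if neither is contained in a conjugate of the other. We can now state our main theorem.

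\begin{thm}\label{thm:main}
The following are equivalent for a non-trivial finite group $G$.
\begin{enumerate}
\item Every $N_\infty$-operad for $G$ is coherent.
\item The map $v$ identifies the Hasse diagram of $N_\infty(G)$ with the oriented graph of $\A(G)$, and the facial intervals of rank $k$ with the vertex sets of the bounded $k$-dimensional faces.
\item $\Gamma(G)$ is chordal.
\item For some distinct primes $p$ and $q$, the group $G$ is one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A group with a normal cyclic $p$-subgroup of prime index.
\item $E$ or $E\rtimes C_q$, where the $p$-group $E$ is either $Q_8$ or non-abelian of order $p^3$ and exponent $p$, and $C_q$ acts irreducibly on $E/Z(E)$.
\item $C_p\rtimes C_{q^n}$, with any action.
\item $(C_p\times C_p)\rtimes C_{q^n}$, with an irreducible action such that the subgroup $D\le C_{q^n}$ acting by scalars has order $1$ or $q$. If $|D|=q$, the action must also be transitive on the $p+1$ lines.
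\end{enumerate}
\end{enumerate}
\end{thm}

Clearly (2) implies (1). The other implications occupy the next three subsections.

\subsection{The bounded faces}

\begin{proof}[Proof that (1) implies (2)]
By Theorem~\ref{thm:vertices}, the vertex set of each bounded face is now a whole interval. So every bounded edge is a cover. Every cover is joined by a directed path, and hence is an edge.

Let $R_1,\dots,R_k$ be distinct lower covers of $R$, with labels $\alpha_i$ represented by $(K_i,H_i)$. For $I\subseteq\{1,\dots,k\}$ let $f_I$ induce $R_I=R\cap\bigcap_{i\in I}R_i$, and let $T$ be the smallest of the $R_I$. By Lemma~\ref{lem:covers}, $\alpha_i$ lies in $\LL(R_I)$ for $i\in I$ and in $R_I$ for $i\notin I$. Thus the $2^k$ vectors
\[
\bigl(f_I(H_i)-f_I(K_i)\bigr)_{1\le i\le k}
\]
lie one in each open orthant of $\mathbb R^k$. No closed half-space through the origin contains them all, so their convex hull contains the origin. Hence some convex combination $f$ of the $f_I$ has $f(K_i)=f(H_i)$ for all $i$.

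The function $f$ is strictly submodular, and Lemma~\ref{lem:submodular}(3) gives $T\subseteq R_f^-\subseteq R_f^+\subseteq R$. Let $K_i<X<H_i$. The arrow $(K_i,X)$ lies in $R_j$ for $j\ne i$ by restriction, and in $R_i=R\cap\alpha_i^\perp$ because $|X|<|H_i|$. So it lies in $T$, and $f(K_i)<f(X)$. Therefore both $K_i$ and $H_i$ minimise $f$ on $[K_i,H_i]$, that is, $\alpha_i$ lies in $R_f^+\cap\LL(R_f^-)$. It follows that $R_f^+$ is contained in no $R_i$, while $R_f^-$ is contained in all of them. Hence $[R_f^-,R_f^+]=[T,R]$, and this facial interval is a face.

This face has $k$ edges at $R$, so its dimension is at most $k$. The intervals $[R_{\{1,\dots,j\}},R]$ form a strictly increasing chain of faces, so its dimension is exactly $k$. Finally, any bounded face has the same edges at its top vertex as some facial interval, and hence coincides with it.
\end{proof}

\subsection{Classifying the groups}

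\begin{proof}[Proof that (1) implies (3)]
Consider a double edge, or an induced cycle of length at least $4$. It alternates between sources and targets, since two composable edges would give a chord. Its distinct sources are incomparable, and so are its distinct targets. Hence its labels $\alpha_1,\dots,\alpha_{2k}$, listed in cyclic order, are elevating. For $R=\gen{\alpha_1,\alpha_3,\dots}$, the labels $\alpha_2,\alpha_4,\dots$ lie in $\LL(R)$. A function inducing $R$ would increase strictly all the way round the cycle.
\end{proof}

We need one elementary fact about $p$-groups.

\begin{lemma}\label{lem:frattini}
Let $P$ be a $p$-group whose Frattini subgroup $\Phi$ is cyclic of index $p^2$. Then $P$ has a cyclic maximal subgroup, or it is non-abelian of order $p^3$ and exponent $p$.
\end{lemma}

\begin{proof}
We may assume that $\Phi\ne1$. If some $x^p$ generates $\Phi$, then $\gen x$ is maximal. Otherwise $P/\Phi^p$ has exponent $p$, and it is non-abelian since $\Phi^p<\Phi$. So $p$ is odd, and $\Phi$ is generated by $z=[x,y]$, where $x$ and $y$ generate $P$. It remains to exclude $|\Phi|>p$. In that case we pass to a quotient in which $|\Phi|=p^2$. Then $x^p\in\Phi^p$ is central, and $x^{-1}zx=z^a$ with $a\equiv1\pmod p$. This gives the contradiction $1=[x^p,y]=z^{1+a+\dots+a^{p-1}}=z^p$.
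\end{proof}

\begin{proof}[Proof that (3) implies (4)]
We proceed in four steps.

\emph{Step 1: at most two primes divide $|G|$.} Let $p_1,\dots,p_k$ be distinct primes, with $k\ge2$ and indices modulo $k$. We claim that there are no pairwise incomparable subgroups $H_1,\dots,H_k$ such that the prime divisors of $|H_i|$ are exactly $p_i$ and $p_{i+1}$. Indeed, the classes of non-trivial $p_i$-subgroups span a connected subgraph of $\Gamma(G)$, by Sylow's theorem. Contract each of these subgraphs to a point. Together with the $H_i$, these points would form an induced cycle of length $2k$. But contractions preserve chordality of simple graphs.

We now use a directed graph on primes, an idea which goes back to Hawkes~\cite{Hawkes}. Write $p\to q$ if $G$ has a non-nilpotent $\{p,q\}$-subgroup with a normal Sylow $p$-subgroup. The subgroups witnessing a directed cycle on distinct primes would be pairwise incomparable. For length at least $3$ this is clear from their orders. For length $2$ it holds because a group in which both Sylow subgroups are normal is nilpotent. So there is no directed cycle.

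If a subgroup $M$ has no normal $p$-complement, then by Frobenius' theorem~\cite[Theorem~7.4.5]{Gorenstein} some $q$-element of $M$, with $q\ne p$, normalises a $p$-subgroup without centralising it. Then $p\to q$. As there is no directed cycle, every non-trivial $M$ has a normal $p$-complement for some $p$ dividing $|M|$. In particular $G$ is soluble. If three primes divided $|G|$, Hall subgroups for the three pairs would contradict the claim. After naming the primes suitably, we have $G=P\rtimes C$, where $P$ is a non-trivial $p$-group and $C$ is a possibly trivial $q$-group. The claim for $k=2$ says that
\begin{equation}\label{eq:chain}
\text{no two subgroups of order divisible by $pq$ are incomparable.}
\end{equation}

\emph{Step 2: the action of $C$.} Let $\Phi$ be the Frattini subgroup of $P$ and let $V=P/\Phi$. We draw three consequences from~\eqref{eq:chain}.
\begin{itemize}
\item $C$ is cyclic. Otherwise it has distinct maximal subgroups $M_1,M_2$, and $PM_1,PM_2$ are incomparable.
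\item If $C\ne1$, then it acts irreducibly on $V$. Otherwise Maschke's theorem gives complementary non-zero invariant subspaces $U_1/\Phi$ and $U_2/\Phi$, and $U_1C,U_2C$ are incomparable.
\item If $|C|>q$, then $\Phi=1$. Otherwise $\Phi C$ and the subgroup of order $q|P|$ are incomparable.
\end{itemize}

\emph{Step 3: the dimension $d$ of $V$ is at most $2$.} The graph $\Gamma(G/\Phi)$ is an induced subgraph of $\Gamma(G)$, so it is chordal. By Step 2 we can identify $V$ with $\mathbb F_{p^d}$ so that $C$ acts by multiplications. Call a plane in $V$ \emph{free} if its stabiliser in $\mathbb F_{p^d}^\times$ is $\mathbb F_p^\times$. A plane which is not free is a one-dimensional $\mathbb F_{p^2}$-subspace, so each line lies in at most one such plane.

Suppose that $d\ge3$. Then each line lies in at least $p$ free planes, and each free plane contains $p+1$ lines. An element of $C$ which fixes a line or a free plane acts as a scalar, and so fixes every subspace. Hence the classes of lines and of free planes induce a bipartite multigraph in which every degree is at least $2$. A shortest cycle in it contradicts chordality.

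\emph{Step 4: the cases.} If $d=1$, then $P$ is cyclic. We are in case (a) if $|C|\le q$, and in case (c) otherwise.

Suppose that $d=2$, $\Phi=1$ and $C\ne1$, and let $D\le C$ be the subgroup acting by scalars. If $D\ne1$, then the subgroups $LD$, for $L$ a line, are all conjugate by~\eqref{eq:chain}, and hence so are the lines. Comparing $LD$ with the subgroup of order $p^2q$ shows that $|D|=q$. So we are in case (d).

It remains to treat $d=2$ when either $C=1$, or $|C|=q$ and $\Phi\ne1$. There are two incomparable subgroups containing $\Phi$: two maximal subgroups of $P$ in the first case, and $P$ and $\Phi C$ in the second. As there is no induced $4$-cycle, subgroups of $\Phi$ of equal order are conjugate in $G$. A maximal subgroup $M$ of $P$ contains $\Phi$ and has $N_G(M)=P$. As there is no double edge at $M$, subgroups of $\Phi$ of equal order are already conjugate in $P$. But $\Phi$ contains a normal subgroup of $P$ of each possible order. So $\Phi$ has only one subgroup of each order, and is cyclic.

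Lemma~\ref{lem:frattini} now applies, and gives case (a) or (b) if $C=1$. Let $C\ne1$, so that $|P|\ge p^3$. A non-cyclic $p$-group with a cyclic maximal subgroup is abelian, modular, dihedral, semidihedral or generalised quaternion~\cite[Theorem~5.4.4]{Gorenstein}. Apart from $Q_8$, each such group of order at least $p^3$ has either a unique cyclic maximal subgroup or a unique non-cyclic one, which contradicts irreducibility. So we are in case (b).
\end{proof}

\subsection{Constructing the vertices}

Fix a transfer system $R$. Let $Q\subseteq\Sub(G)$ be closed under conjugation and convex, meaning that $K,H\in Q$ implies $[K,H]\subseteq Q$. A \emph{solution on $Q$} is a conjugation-invariant function $f\colon Q\to\mathbb R$ satisfying all of the following inequalities whose terms lie in $Q$.
\begin{itemize}
\item $f(K)<f(H)$ for non-trivial $(K,H)\in R$.
\item $f(K)>f(H)$ for non-trivial $(K,H)\in\LL(R)$.
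\item $f(X)+f(Y)>f(X\cap Y)+f(X\vee Y)$ when neither of $X,Y$ contains the other.
\end{itemize}
By Lemma~\ref{lem:submodular}(3), a solution on $\Sub(G)$ induces $R$. We build one by induction, using the next lemma.

\begin{lemma}\label{lem:peel}
Suppose that $Z\in Q$ satisfies one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z$ is the least or the greatest element of $Q$.
\item $Z$ is minimal in $Q$ and its overgroups form a chain, or $Z$ is maximal in $Q$ and its subgroups form a chain.
\end{enumerate}
If there is a solution on the complement in $Q$ of the class of $Z$, then there is a solution on $Q$.
\end{lemma}

\begin{proof}
Let $f$ be the given solution. Suppose first that $Z$ is least. Put $h(Z)=-1$ and
\[
h(X)=-2\cdot\#\{U\mid Z<U\le X,\ (Z,U)\in\LL(R)\}\qquad\text{for }X\ne Z.
\]
For $(K,H)\in R$, lifting shows that every $U$ counted at $H$ is contained in $K$. Thus $h$ is constant along the arrows of $R$ which avoid $Z$, and increases along those which start at $Z$. It weakly decreases along all arrows avoiding $Z$, and strictly decreases along the arrows of $\LL(R)$ starting at $Z$. It is submodular, strictly so when $X\cap Y=Z$. So $h$ satisfies all the inequalities weakly, and those involving $Z$ strictly. Extend $f$ arbitrarily to $Z$. Then $f+th$ is a solution for large $t$. If $Z$ is greatest, the dual argument applies with $h(Z)=-1$ and $h(X)=-2\cdot\#\{U\mid X\le U<Z,\ (U,Z)\in R\}$.

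In case (ii), $Z$ occurs in no inequality of the third kind, so we need only choose $f(Z)$ between its lower and upper bounds. Let $Z$ be minimal, and let $(Z,U)\in R$ and $(Z,U')\in\LL(R)$ be non-trivial. Lifting excludes $U'\le U$, so $U<U'$. Then $(U,U')\in\LL(R)$ and $f(U')<f(U)$, as required. If $Z$ is maximal, and $(U,Z)\in R$ and $(U',Z)\in\LL(R)$ are non-trivial, then again $U<U'$. Now $(U,U')\in R$ and $f(U)<f(U')$, as required.
\end{proof}

\begin{proof}[Proof that (4) implies (1)]
We remove classes from $\Sub(G)$ by Lemma~\ref{lem:peel} until a solution evidently exists.

In cases (a) and (b) there is a normal cyclic $p$-subgroup $A$ such that the overgroups of any $Y\not\le A$ form a chain. In case (a) take the given subgroup. Then $YA=G$, so every $X\ge Y$ equals $Y(X\cap A)$. In case (b) take $A=Z(E)$. The overgroups of a Sylow $q$-subgroup $C\ne1$ are $C$, $AC$ and $G$, by irreducibility. The overgroups of a subgroup $Y\le E$ with $Y\not\le A$ are $Y$, $YA$, $E$ and $G$.

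Let $1=A_0<\dots<A_r=A$ be the subgroups of $A$, all of which are normal in $G$. Starting from $[A_i,G]$, remove $A_i$ by (i). Then remove the subgroups not containing $A_{i+1}$, in increasing order of size, by (ii). This leaves $[A_{i+1},G]$. For $i=r$ the same procedure removes everything.

In cases (c) and (d) write $G=V\rtimes C$, and let $B_i\le C$ have order $q^i$. Suppose that $i\ge1$ and that $B_i$ acts irreducibly on $V$. This always holds in case (c), and it holds in case (d) unless $B_i\le D$. The subgroups of $VB_i$ not contained in $VB_{i-1}$ are then $VB_i$ and the conjugates of $B_i$. We remove these by (i) and (ii) respectively. Descending in this way we reach $\Sub(V)$, or $\Sub(VD)$ with $|D|=q$.

From $\Sub(V)$ we remove $V$, then any remaining lines, and then $1$. From $\Sub(VD)$ we remove $VD$ and $1$. By transitivity on lines, four classes remain, represented by
\[
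V\;>\;L\;<\;LD\;>\;D.
\]
They induce a path without double edges in $\Gamma(G)$. Each edge imposes at most one inequality, and there is none of the third kind. So a solution exists.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{example}
For $G=C_{p^nq}$, and for the dihedral group of order $2p^n$ with $p$ odd, there are $2n+2$ classes of subgroups. The operads counted in~\cite{BMOcount} are therefore the vertices of a polyhedron of dimension $2n+1$. Theorem~\ref{thm:main} also applies to $C_{p^n}\times C_p$, to the dihedral, semidihedral and quaternion $2$-groups, to $A_4$ and to $\mathrm{SL}_2(\mathbb F_3)$.
\end{example}

\section{Generalising to other polyhedra}\label{sec:other}

For groups such as $C_{p^2q^2}$ and $C_{pqr}$, the polyhedron $\A(G)$ misses some operads. We now show that the obstruction lies in the lattice $N_\infty(G)$ itself.

\subsection{From graphs to faces}

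Consider a convex polyhedron containing no line, and a linear functional which is bounded below on it and non-constant on every edge. Its \emph{oriented graph} consists of the vertices and the bounded edges, directed so that the functional increases.

\begin{defn}
The polyhedron is \emph{simple from below} if any $k$ edges entering a vertex are the edges at that vertex of some $k$-dimensional face.
\end{defn}

Such a face is bounded, since the functional is bounded on it from both sides. Every simple polyhedron is simple from below, and so is $\A(G)$ for the groups of Theorem~\ref{thm:main}. The following is in the spirit of Hersh's work on lattices arising from simple polytopes~\cite{Hersh}.

\begin{prop}\label{prop:graph}
Suppose that the Hasse diagram of $N_\infty(G)$ is the oriented graph of a polyhedron which is simple from below. Then the vertex sets of its bounded $k$-dimensional faces are the facial intervals of rank $k$. For $k\ge1$, the top of such a face is the join of the upper covers, in the face, of its bottom.
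\end{prop}

\begin{proof}
We first show that if $T_1,T_2$ are distinct upper covers of $T$, then $T,T_1,T_2$ lie in a bounded $2$-face with top $R=T_1\vee T_2$. We use induction on $R$. By Lemma~\ref{lem:facial}, $[T,R]$ is facial of rank $2$. Let $F$ be the $2$-face spanned by its two edges at $R$. Let $T'$ be the bottom of $F$, with neighbours $T_1',T_2'$ in $F$. If $T_1'\vee T_2'$ were strictly below $R$, then by induction it would be the top of a $2$-face through $T',T_1',T_2'$. That face would be $F$, which is absurd. So $[T',R]$ is also facial of rank $2$, with the same two edges at $R$. Hence $T'=T$ and $\{T_1',T_2'\}=\{T_1,T_2\}$.

Next let $F$ be any bounded face. We show by downward induction on $T$ that if $F$ contains a directed path from $T$ to $R$, then it contains $[T,R]$. Let $T_1$ be the second vertex of the path, so that $[T_1,R]$ lies in $F$. Let $T_2\subseteq R$ be any other upper cover of $T$. The $2$-face through $T,T_1,T_2$ has the three vertices $T$, $T_1$ and $T_1\vee T_2$ in $F$, so it lies in $F$. Thus $F$ contains a directed path from $T_2$ through $T_1\vee T_2$ to $R$, and so it contains $[T_2,R]$.

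It follows that the vertex set of $F$ is the interval $[T,R]$ between its bottom and its top. If $F$ has dimension $k\ge1$, then $T$ has $l\ge k$ upper covers in $F$. Their join $R'$ is the top of a facial interval $[T,R']$ of rank $l$ inside $F$. So $F$ contains an $l$-dimensional face with top $R'$, which forces $l=k$ and $R'=R$. Thus $F$ is facial of rank $k$. Conversely, a facial interval is determined by its edges at the top vertex, so it equals the face which they span.
\end{proof}

This gives a converse to the main theorem of~\cite{BBR}.

\begin{cor}
Let $G$ be any finite group. The Hasse diagram of $N_\infty(G)$ is the oriented graph of a simple polytope if and only if $G$ is cyclic of prime power order.
\end{cor}

\begin{proof}
The associahedron is simple. Conversely, for a simple polytope, Proposition~\ref{prop:graph} shows that the top of $N_\infty(G)$ is the join of the atoms. An atom contains a single label by Lemma~\ref{lem:covers}. If $(K,H)$ represents it, then restriction shows that every proper subgroup of $H$ lies in $K$, so $H$ is cyclic of prime power order. The arrows with such targets, together with the trivial arrows, form a transfer system. It must contain $(1,G)$.
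\end{proof}

\subsection{Two obstructions}

A \emph{realisation} of $N_\infty(G)$ is an injection $w$ into the vertex set of a convex polyhedron which takes each facial interval of rank $k$ onto the vertex set of a bounded $k$-dimensional face. The polyhedron may have further vertices and faces. Our first obstruction is modelled on the $\mathsf X$-shaped tree which appears in~\cite{ABGPS}.

\begin{lemma}\label{lem:X}
Suppose that a normal subgroup $N$ of $G$ contains two incomparable subgroups $A_1,A_2$ and is contained in two incomparable subgroups $B_1,B_2$. Then $N_\infty(G)$ has no realisation.
\end{lemma}

\begin{proof}
The labels of the four arrows $(A_i,N)$ and $(N,B_j)$ form an elevating set $S$. Write $I(S)=[T,R]$. The labels of the four composites $(A_i,B_j)$ form a second elevating set $S'$, which lies in $R\cap\LL(T)$. By Lemma~\ref{lem:facial}, $R'=T\vee\gen{S'}$ is the top of a facial interval of rank $4$ contained in $I(S)$. The arrow $(N,B_1)$ lifts against $T$ and $S'$, so it is not in $R'$, and $R'\ne R$. A realisation would have one $4$-dimensional face properly contained in another.
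\end{proof}

The second obstruction is a bound on the dimension.

\begin{lemma}\label{lem:dimension}
If $G$ is abelian with $c$ subgroups, then the image of any realisation $w$ spans an affine space of dimension at most $c-1$.
\end{lemma}

\begin{proof}
List the non-trivial arrows $(K,H)$ as $\alpha_1,\alpha_2,\dots$ so that the pairs $(|H|,|K|)$ weakly increase in lexicographic order. Then $\alpha_1,\dots,\alpha_k$ and the trivial arrows form a transfer system $T_k$. Let $\psi$ be the composite of $w$ with an affine function. Suppose that $\psi$ vanishes at $T_0$, and at each $T_k$ for which $\alpha_k$ has trivial source. These are $c$ points, so it suffices to show that $\psi=0$.

Assume inductively that $\psi$ vanishes on $[T_0,T_{k-1}]$, and put $\alpha=\alpha_k=(K,H)$. The remaining members of $[T_0,T_k]$ form the interval $U=[\gen\alpha,T_k]$. Let $R$ cover $R'$ in $U$. Then $R$, $R'$, $R\setminus\{\alpha\}$ and $R'\setminus\{\alpha\}$ are distinct members of a facial interval of rank $2$, and so give four vertices of a convex polygon. As $\psi$ vanishes at the last two, it vanishes at $R$ if and only if it vanishes at $R'$. It is therefore enough to find one zero of $\psi$ in $U$.

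If $K=1$, take $T_k$. Otherwise let $\beta=(1,K)$. The set $\{\alpha,\beta\}$ is elevating, and gives a polygon $[T,R]$ with $R\in U$. We have
\[
T\subsetneq T\vee\gen\beta\subsetneq R\cap\alpha^\perp.
\]
The second inclusion is strict because $(1,H)$ lies in $R\cap\alpha^\perp$, but lifts against both $T$ and $\beta$. These three vertices do not contain $\alpha$, so $\psi$ vanishes at them, and hence at $R$.
\end{proof}

\begin{thm}\label{thm:nilpotent}
The following are equivalent for a finite nilpotent group $G$.
\begin{enumerate}
\item The Hasse diagram of $N_\infty(G)$ is the oriented graph of $\A(G)$.
\item It is the oriented graph of some polyhedron which is simple from below.
\item $N_\infty(G)$ has a realisation.
\item $G$ is $C_{p^nq}$, or a $p$-group with a cyclic subgroup of index at most $p$, or non-abelian of order $p^3$ and exponent $p$.
\end{enumerate}
\end{thm}

\begin{proof}
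Theorem~\ref{thm:main} shows that (4) implies (1) and that (1) implies (2). By Proposition~\ref{prop:graph}, (2) implies (3). So we assume (3).

Realisations pass to quotients. Indeed, let $N$ be normal, and let $R_0$ consist of the trivial arrows and the arrows $(K,H)$ with $K\cap N=H\cap N\ne N$. Identify $\Sub(G/N)$ with $[N,G]$. Then $R\mapsto R_0\cup R$ is an isomorphism from $N_\infty(G/N)$ onto an interval of $N_\infty(G)$, and so it preserves facial intervals and their ranks.

Next, a group $\overline G=C_p\times C_q\times C_r$ has no realisation, whether or not the three primes are distinct. Let $c$ be its number of subgroups. Let $S$ consist of $(1,\overline G)$ and all arrows from a minimal non-trivial subgroup to a maximal subgroup. This set is elevating. Each of the $c-2$ proper non-trivial subgroups is an end of at least two of these arrows, so $|S|\ge c-1$. By Lemma~\ref{lem:dimension}, the affine span of the face $I(S)$ would contain the whole image of a realisation. Then $I(S)$ would be all of $N_\infty(\overline G)$. But for a maximal subgroup $M$, the arrow $(M,\overline G)$ lifts against $S$, and so is not in $\gen S$.

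Hence the Frattini quotient of $G$ is a product of at most two groups of prime order. If $G$ is not a $p$-group, it follows that $G=C_{p^nq^m}$. Lemma~\ref{lem:X} with $N=C_{pq}$ excludes the case $n,m\ge2$. If $G$ is a non-cyclic $p$-group, its Frattini subgroup $\Phi$ has index $p^2$ and lies in two incomparable maximal subgroups. Were $\Phi$ not cyclic, it would have two distinct subgroups of the same order, one of which could be chosen normal in $G$. This is excluded by Lemma~\ref{lem:X} with $N=\Phi$. So $\Phi$ is cyclic, and Lemma~\ref{lem:frattini} gives (4).
\end{proof}

\begin{cor}
A finite cyclic group satisfies the conditions of Theorem~\ref{thm:nilpotent} if and only if its order is $p^n$ or $p^nq$.
\end{cor}

\begin{remark}
Two questions are left open. Lemma~\ref{lem:X} applies to all finite groups, but the proof of Lemma~\ref{lem:dimension} uses that subgroups are normal. We therefore do not know which non-nilpotent groups outside Theorem~\ref{thm:main} have a realisation. We have also not excluded polyhedra which have the right graph but are not simple from below.
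\end{remark}

\end{document}
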